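\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\pd}{\mathbf{d}}

\begin{document}

\title{A short proof of the Bernstein inequality\\ for geometrically ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lema\'nczyk proved that additive functionals of a geometrically ergodic Markov chain satisfy a Bernstein inequality whose sub-Gaussian term is governed by the asymptotic variance. We derive this inequality from one explicit supermartingale, applied to blocks of fixed length. The proof does not use regeneration, and it replaces the factor $32$ in front of the variance by the optimal factor $2$. Applied to regeneration blocks, the same supermartingale also gives Lema\'nczyk's estimates for unbounded functions, with smaller constants.
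\end{abstract}

\section{Introduction}

Let $(X_i)_{i\ge0}$ be a $\psi$-irreducible, aperiodic Markov chain on a countably generated measurable space $\cX$, with transition function $P$ and invariant probability measure $\pi$. We write $\P_x$ for its law when $X_0=x$ and $\P_\pi$ for its stationary law. The chain is assumed to be \textbf{geometrically ergodic}: for some $\rho\in(0,1)$ and $G\colon\cX\to[0,\infty)$,
\begin{equation}\label{GE}
 \|P^i(x,\cdot)-\pi\|_{TV}\le G(x)\rho^i,\qquad x\in\cX,\ i\ge0.
\end{equation}
Our subject is the tail of
\[
 S_n=\sum_{i=0}^{n-1}f(X_i),
\]
where $f\colon\cX\to\R$ is measurable and $\pi(f)=\int f\,d\pi=0$. In the whole paper $\log n$ means $\max(1,\ln n)$.

\begin{theo}[Bernstein inequality for Markov chains]\label{main}
There is a constant $\tau>0$, depending only on $P$, such that for every bounded measurable $f$ with $\pi(f)=0$ and all $x\in\cX$, $n\ge1$, $t>0$,
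\[
 \P_x(|S_n|>t)\le\big(11+G(x)\big)\exp\left(-\frac{t^2}{2n\sigma^2+\tau t\|f\|_\infty\log n}\right).
\]
Here $\sigma^2$ is the asymptotic variance,
\begin{equation}\label{var}
 \sigma^2=\operatorname{Var}_\pi f(X_0)+2\sum_{i\ge1}\operatorname{Cov}_\pi\big(f(X_0),f(X_i)\big).
\end{equation}
\end{theo}

\begin{rema}
With $32n\sigma^2$ in place of $2n\sigma^2$, and with $\tau$ allowed to depend on $x$, this is the main theorem of Lema\'nczyk \cite[Theorem 1.1]{Lem}. An explicit value of $\tau$ and the versions for unbounded $f$ are given in Section~\ref{sec:results}.
\end{rema}

The method is as follows. We cut $S_n$ into blocks of a fixed length of order $\log n$. After the addition of a bounded telescoping term, each block $W$ is almost a martingale difference and has almost exactly the right variance. The remaining obstacle is that its conditional Laplace transform depends on the state $y$ in which the block starts: it is approximately $1+\varphi(y)$, where $\varphi(y)=\E_y(e^{\lambda W}-1-\lambda W)\ge0$. We do not estimate the fluctuations of $\varphi$ along the trajectory. We put the factor $1+\varphi$ into the exponential supermartingale instead. The chain mixes within one block, so only the stationary mean of $\varphi$ enters the growth rate. A small multiple of a Lyapunov function, added to $\varphi$, absorbs the errors.

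Section~\ref{sec:disc} compares this argument with earlier ones. Section~\ref{sec:not} recalls standard facts, and Section~\ref{sec:results} contains the detailed statements. The supermartingale is constructed in Section~\ref{sec:lemma} and applied in Section~\ref{sec:proofs}. The complete proof of Theorem~\ref{main} consists of Sections~\ref{sec:lemma} and~\ref{sec:bounded}, and the only result about Markov chains that it quotes is the textbook estimate \eqref{V}.

\section{Discussion of the main result}\label{sec:disc}

For i.i.d.\ centered summands, Bernstein's inequality reads
\[
 \P(|S_n|>t)\le2\exp\left(-\frac{t^2}{2n\sigma^2+\frac23t\|f\|_\infty}\right).
\]
Theorem~\ref{main} has the same sub-Gaussian term, and the factor $2$ cannot be lowered when $\sigma>0$. Indeed, suppose that the theorem holds with a factor $c$ and some prefactor $K$. Taking $t=y\sigma\sqrt n$ and using the central limit theorem, we get $\P(|\mathcal N(0,1)|>y)\le Ke^{-y^2/c}$ for all $y>0$, so $c\ge2$. The factor $\log n$ is in general unavoidable, by an example of Adamczak \cite[Section 3.3]{A}.

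The usual route to such bounds is the regeneration method of Athreya--Ney and Nummelin \cite{AN,N}, see \cite{A,AB,BC}. In these works it yields the variance \eqref{var} for strongly aperiodic chains, whose excursions are independent. The general case was settled in \cite{Lem}. There the one-dependent excursions are corrected by conditional expectations, the resulting two-dependent sequence is divided into three independent ones, and these are truncated. Further estimates deal with Orlicz norms of conditional expectations, the number of regenerations and the two incomplete excursions. None of these steps, apart from a bounded form of the correction, appears in our proof of Theorem~\ref{main}.

Other methods give different statements. The inequality of \cite{MPR} for mixing sequences involves absolute values of covariances. The results of \cite{HL,JSF,Pau,Zhu} need a spectral gap or a related condition on $P$. Durmus, Moulines, Naumov and Samsonov \cite{DMNS} use cumulants and obtain $\operatorname{Var}_\pi S_n$ with the optimal factor. For bounded $f$, however, their second term is a multiple of $t^{5/3}$, with a coefficient depending on $n\|f\|_\infty^2/\operatorname{Var}_\pi S_n$. Moment inequalities with the asymptotic variance are derived from the Poisson equation in \cite{DMNSS} and by Peng, Xin and Zhang \cite{PXZ}. The latter paper is close to ours in that it looks at the martingale at the endpoints of deterministic blocks. For uniformly ergodic chains it obtains a Bernstein inequality by combining a martingale Rosenthal inequality with a second concentration inequality, for the conditional variances. The weight $1+\varphi$ makes such a second inequality unnecessary.

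Several of our ingredients are classical. The telescoping correction is due to Gordin \cite{Gor}, and its use to retain the asymptotic variance is the central idea of \cite{Lem}. The weight is a perturbed test function in the sense of \cite{Ku}. It can be viewed as an explicit approximate solution of the multiplicative Poisson equation studied in \cite{KM}. Weights of the form $1+\varepsilon V$, with $V$ a Lyapunov function, are familiar from \cite{HM}. In the unbounded case we follow \cite{A,AB,Lem} for the decomposition into excursions, the truncation and the boundary terms.

\section{Notation and basic properties}\label{sec:not}

\subsection{Geometric ergodicity}

We use the Geometric Ergodic Theorem \cite[Theorem 15.0.1]{MT} in the following form. There are a measurable function $V\colon\cX\to[1,\infty)$ with $\pi(V)<\infty$ and constants $B\ge1$, $\rho\in(0,1)$ such that, for $\pi$-almost every $y$,
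\begin{equation}\label{V}
 |P^iu(y)-\pi(u)|\le B\rho^iV(y)\qquad\text{for all $i\ge0$ and all measurable $u$ with $|u|\le V$}.
\end{equation}
The hypothesis of that theorem is uniform geometric convergence on a small set of positive measure. It follows from \eqref{GE} by intersecting a small set with a sublevel set of $\sup_i\rho^{-i}\|P^i(y,\cdot)-\pi\|_{TV}$. Increasing one of the two rates, we take the same $\rho$ in \eqref{GE} and \eqref{V}. Note that \eqref{V} makes the series \eqref{var} absolutely convergent for bounded $f$.

\subsection{Split chain}\label{sec:split}

This subsection is not used for Theorem~\ref{main}. It is needed because the bounds of \cite{Lem} for unbounded functions are stated in terms of the split chain.

Fix a set $C$ with $\pi(C)>0$, an integer $m\ge1$, a number $\delta>0$ and a probability measure $\nu$ such that $P^m(y,\cdot)\ge\delta\nu$ for $y\in C$. The splitting construction attaches to the chain marks $\Lambda_0,\Lambda_m,\Lambda_{2m},\ldots\in\{0,1\}$. Let $\tau_0<\tau_1<\cdots$ be the times of the marks equal to $1$, and put
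\[
 R_i=\tau_i+m,\qquad \chi_i=S_{R_i}-S_{R_{i-1}},\qquad H=\sum_{0\le k<R_0/m}|S_{(k+1)m}-S_{km}|,\qquad q=\delta\pi(C).
\]
The following properties are standard, see \cite[Section 17.3]{MT} and \cite[Corollary 2.4]{Chen}.
\begin{enumerate}
\item[(S1)] Let $k$ be a multiple of $m$. Given $X_0,\dots,X_k$ and $\Lambda_0,\dots,\Lambda_{k-m}$, the process seen from time $k$ is a split chain started at $X_k$. The $R_i$ are stopping times for this filtration, so the same holds at $k=R_i$.
\item[(S2)] For every starting point, $X_{R_0}$ has law $\nu$ and is independent of $R_0$. The variables $R_i-R_{i-1}$, $i\ge1$, are i.i.d.\ with mean $\mu=m/q$. The sequence $(\chi_i)_{i\ge1}$ is stationary and one-dependent. The laws of these two sequences do not depend on the starting point.
\item[(S3)] For every measurable set $A$, $\ \sum_{j\ge0}\P_\nu(X_{jm}\in A,\ R_0>jm)=\pi(A)/q$.
\item[(S4)] If $\pi(f)=0$ and $\E\chi_1^2<\infty$, then $\E\chi_1=0$ and $\E\chi_1^2+2\E\chi_1\chi_2=\mu\sigma^2$.
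\end{enumerate}
The last identity is \cite[(17.32)]{MT}. For unbounded $f$, $\sigma^2$ denotes the variance of the limit in the central limit theorem for $S_n/\sqrt n$.

\section{Main results}\label{sec:results}

We begin with the explicit form of Theorem~\ref{main}.

\begin{theo}\label{explicit}
Let $f$ be bounded and measurable with $\pi(f)=0$, let $n\ge1$, and let $\ell$ be the smallest positive integer such that
\begin{equation}\label{ell}
 \frac{B\pi(V)\rho^\ell}{1-\rho}\le\frac1{12n}.
\end{equation}
Then for all $x\in\cX$ and $t>0$,
\[
 \P_x(|S_n|>t)\le\big(11+G(x)\big)\exp\left(-\frac{t^2}{2n\sigma^2+20\,\ell\,t\|f\|_\infty}\right).
\]
\end{theo}

Theorem~\ref{main} follows at once, since $20\ell\le\tau\log n$ for
\[
 \tau=20+\frac{20}{\ln(1/\rho)}\ln\frac{12eB\pi(V)}{1-\rho}.
\]

To treat unbounded functions, let $\|Z\|_{\psi_\alpha}=\inf\{c>0:\E\exp(|Z|^\alpha/c^\alpha)\le2\}$. Fix $x\in\cX$ and $\alpha\in(0,1]$, and suppose that $\pa,\pb,\pc,\pd$ are positive numbers with
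\[
 \|H\|_{\psi_\alpha,\P_x}\le\pa,\qquad\|H\|_{\psi_\alpha,\P_\pi}\le\pb,\qquad\|\chi_1\|_{\psi_\alpha}\le\pc,\qquad\|\tau_1-\tau_0\|_{\psi_1}\le\pd.
\]
These are the parameters of \cite[Section 4]{Lem}.

\begin{theo}\label{general}
Assume that $\pi(f)=0$ and $m\mid n$, and put $M=\pc\,(2\alpha^{-1}\log n)^{1/\alpha}$. For all $t>0$ and all real $L\ge n$,
\begin{equation}\label{eq:general}
\begin{split}
 \P_x(|S_n|>t)\le{}&2\exp\left(-\frac{t^\alpha}{(8\pa)^\alpha}\right)+\frac2q\exp\left(-\frac{t^\alpha}{(8\pb)^\alpha}\right)+e\exp\left(-\frac{t^\alpha}{4(8\pc)^\alpha}\right)\\
 &+4\exp\left(-\frac{t^2}{24L\sigma^2+51Mt}\right)+\exp\left(-\frac{L\mu}{8\pd^2}\right).
\end{split}
\end{equation}
\end{theo}

\begin{coro}\label{cor}
\textup{(i)} The last two terms of \eqref{eq:general} may be replaced by
\[
 5\exp\left(-\frac{t^2}{24n\sigma^2+195\,\pd Mt}\right).
\]
\textup{(ii)} Let $f$ be bounded with $\pi(f)=0$, and let $D$ be an upper bound for $\|\tau_0\|_{\psi_1,\P_x}$, $\|\tau_0\|_{\psi_1,\P_\pi}$ and $\|\tau_1-\tau_0\|_{\psi_1}$. Then for all $n\ge1$ and $t>0$,
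\[
 \P_x(|S_n|>t)\le\left(10+\frac2q\right)\exp\left(-\frac{t^2}{30n\sigma^2+114\,qD^2t\|f\|_\infty\log n}\right).
\]
\end{coro}

\begin{rema}
The level denoted by $M$ in \cite{Lem} is $\pc(24\alpha^{-3}\log n)^{1/\alpha}$, at least $12$ times ours. A term-by-term comparison then shows that Theorem~\ref{general} with $L=n$ implies \cite[Theorem 4.1]{Lem}, and that the two parts of Corollary~\ref{cor} imply \cite[Theorems 4.3 and 4.4]{Lem}.
\end{rema}

\section{A Bernstein inequality for Markov additive sequences}\label{sec:lemma}

\begin{defi}
Let $(Y_j)_{j\ge0}$ be $\cX$-valued random variables with a common law $\gamma$, let $(\xi_j)_{j\ge1}$ be real random variables, and put $\cG_j=\sigma(Y_0,\xi_1,Y_1,\dots,\xi_j,Y_j)$. We call $(Y,\xi)$ a \textbf{stationary Markov additive sequence} if there is a kernel $Q$ such that, for every $j\ge1$, the conditional law of $(\xi_j,Y_j)$ given $\cG_{j-1}$ is $Q(Y_{j-1},\cdot)$.
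\end{defi}

For such a sequence, with $\xi_1$ centered and square integrable, define
\[
 g(Y_0)=\E(\xi_1\mid Y_0),\qquad W_j=\xi_j+g(Y_j)-g(Y_{j-1}),\qquad s^2=\E W_1^2.
\]
We have $\E(\xi_1-g(Y_0))^2=\E\xi_1^2-\E g(Y_1)^2$ and $\E\xi_1g(Y_1)=\E\xi_1\xi_2$, so expanding the square gives
\begin{equation}\label{s}
 s^2=\E\xi_1^2+2\E\xi_1\xi_2-2\E g(Y_0)g(Y_1).
\end{equation}

\begin{lema}\label{key}
Let $(Y,\xi)$ be a stationary Markov additive sequence with $\E\xi_1=0$ and $|\xi_1|\le b$, where $b>0$. Let $v\ge0$ be a $\gamma$-integrable function such that, for every measurable $u$ with $|u|\le1+v$,
\begin{equation}\label{mix}
 \big|\E(u(Y_1)\mid Y_0)-\gamma(u)\big|\le\tfrac12v(Y_0)\quad\text{a.s.}
\end{equation}
Then for all $k\ge1$ and $t>0$,
\[
 \P\Big(\max_{j\le k}|\xi_1+\dots+\xi_j|\ge t\Big)\le4e^{3k\gamma(v)}\exp\left(-\frac{t^2}{2ks^2+12bt}\right).
\]
\end{lema}

\begin{proof}
Note that $|g|\le b$, $\gamma(g)=0$ and $|W_1|\le3b$. Fix $0<\lambda<1/(6b)$ and define
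\[
 \varphi(Y_0)=\E\big(e^{\lambda W_1}-1-\lambda W_1\mid Y_0\big),\qquad w=\varphi+v,\qquad\kappa=e^{3\lambda b}\gamma(w).
\]
From $0\le e^z-1-z\le\frac12z^2e^{|z|}$ we get $0\le\varphi\le\frac14$ and
\begin{equation}\label{kappa}
 \kappa\le\frac{\lambda^2s^2}2e^{6\lambda b}+2\gamma(v)\le\frac{\lambda^2s^2}{2(1-6\lambda b)}+2\gamma(v).
\end{equation}
Since $\E(W_1\mid Y_0)=\E(g(Y_1)\mid Y_0)$, we can apply \eqref{mix} to $g/b$ and to $w$, obtaining
\begin{align*}
 \E\big(e^{\lambda W_1}(1+w(Y_1))\mid Y_0\big)
 &\le1+\lambda\E(g(Y_1)\mid Y_0)+\varphi(Y_0)+e^{3\lambda b}\,\E(w(Y_1)\mid Y_0)\\
 &\le1+\varphi(Y_0)+\tfrac12\big(\lambda b+e^{3\lambda b}\big)v(Y_0)+\kappa\\
 &\le e^\kappa\big(1+w(Y_0)\big).
\end{align*}
The last step uses $\frac16+e^{1/2}<2$ and $w\ge0$. Hence
\[
 Z_j=e^{\lambda(W_1+\dots+W_j)-j\kappa}\big(1+w(Y_j)\big)
\]
is a nonnegative supermartingale, and $\E Z_0\le\frac54e^{\gamma(v)}$. If $\xi_1+\dots+\xi_j\ge t$ for some $j\le k$, then $W_1+\dots+W_j\ge t-2b$, so $Z_j\ge\exp(\lambda t-\frac13-k\kappa)$. By the maximal inequality, \eqref{kappa} and $\frac54e^{1/3}<2$, this event has probability at most
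\[
 2e^{3k\gamma(v)}\exp\left(-\lambda t+\frac{k\lambda^2s^2}{2(1-6\lambda b)}\right).
\]
Take $\lambda=t/(ks^2+6bt)$, or $\lambda=1/(12b)$ if $s=0$. The same bound holds for $-\xi$, and the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{main} and \ref{explicit}}\label{sec:bounded}

Normalize $\|f\|_\infty=1$ and put $z=t^2/(2n\sigma^2+20\ell t)$. The claim is trivial if $z<1$ or $t\ge n$. We therefore assume that $z\ge1$ and $t<n$, so that $\ell\le\ell z\le t/20<n$. Let $k=\lfloor n/\ell\rfloor$.

\paragraph{The stationary chain.} Under $\P_\pi$ the variables
\[
 Y_j=X_{j\ell},\qquad\xi_j=S_{j\ell}-S_{(j-1)\ell}
\]
form a stationary Markov additive sequence with $\gamma=\pi$, $b=\ell$ and $g=\sum_{i<\ell}P^if$. Put $v=4B\rho^\ell V$. By \eqref{ell} we have $3k\pi(v)\le1$ and $1+v\le2V$, so \eqref{mix} follows from \eqref{V}.

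To estimate $s^2$, let $\varepsilon=\sum_{i\ge\ell}\pi(|P^if|)$. By \eqref{V} and \eqref{ell}, $\varepsilon\le1/(12n)$. Grouping the covariances in \eqref{var} by blocks gives
\[
 \ell\sigma^2=\E\xi_1^2+2\sum_{j\ge2}\E\xi_1\xi_j.
\]
Subtracting this from \eqref{s} and using the Markov property at time $\ell$, we find
\[
 s^2-\ell\sigma^2=-2\sum_{i\ge\ell}\E\big[\xi_1P^if(X_\ell)\big]-2\pi(gP^\ell g)\le4\ell\varepsilon,
\]
because $|\xi_1|,|g|\le\ell$. Thus $2ks^2\le2n\sigma^2+1$, and Lemma~\ref{key} yields
\begin{equation}\label{stat}
 \P_\pi\Big(\max_{j\le k}|S_{j\ell}|\ge y\Big)\le11\exp\left(-\frac{y^2}{2n\sigma^2+1+12\ell y}\right),\qquad y>0.
\end{equation}

\paragraph{An arbitrary starting point.} We discard the first $r=\ell\lceil z\rceil\le2\ell z$ summands of $S_n$. The rest consists of at most $k$ full blocks and fewer than $\ell$ further summands, so
\[
 |S_n|\le3\ell z+\max_{j\le k}|S_{r+j\ell}-S_r|.
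\]
The Markov property at time $r$, \eqref{GE} and \eqref{stat} give
\[
 \P_x(|S_n|>t)\le G(x)\rho^r+11\exp\left(-\frac{(t-3\ell z)^2}{2n\sigma^2+1+12\ell t}\right).
\]
By \eqref{ell}, $\rho^\ell\le1/e$, hence $\rho^r\le e^{-z}$. Moreover, $\ell t\ge1$ and
\[
 (t-3\ell z)^2\ge t^2-6\ell tz=z(2n\sigma^2+14\ell t)\ge z(2n\sigma^2+1+12\ell t).
\]
Therefore $\P_x(|S_n|>t)\le(G(x)+11)e^{-z}$. This proves Theorem~\ref{explicit}, and with it Theorem~\ref{main}.\qed

\subsection{Proof of Theorem \ref{general}}

We may assume that $t\ge48M$, since otherwise the fourth term of \eqref{eq:general} exceeds $1$. Let $N=\min\{i:R_i>n\}$, so that $N\le n$. Let $H'$ be the variable $H$ computed for the chain seen from time $n$. Then
\begin{equation}\label{dec}
 |S_n|\le H+H'\one_{\{R_0\le n\}}+|\chi_1+\dots+\chi_N|.
\end{equation}

\paragraph{The boundary terms.} Decomposing according to the last $R_i$ not exceeding $n$, we get from (S1)--(S3)
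\[
 \P_x(R_0\le n,\ X_n\in A)\le\sum_{j\ge0}\P_\nu(X_{jm}\in A,\ R_0>jm)=\pi(A)/q.
\]
Hence $\P_x(R_0\le n,\ H'>t/8)\le\P_\pi(H>t/8)/q$. By Markov's inequality, the first two terms of \eqref{eq:general} bound the probabilities that the first two terms of \eqref{dec} exceed $t/8$.

\paragraph{The number of excursions.} Let $k=\lceil2L/\mu\rceil$ and $T=R_1-R_0$. Since $\E T^2\le2\pd^2$, we have $\E e^{-\theta T}\le\exp(-\theta\mu+\theta^2\pd^2)$ for $\theta>0$. Taking $\theta=\mu/(4\pd^2)$ gives
\[
 \P_x(N>k)\le\P_x(R_k-R_0\le k\mu/2)\le\exp\left(-\frac{k\mu^2}{16\pd^2}\right)\le\exp\left(-\frac{L\mu}{8\pd^2}\right).
\]
This is the last term of \eqref{eq:general}.

\paragraph{Large excursions.} Put $\eta_i=\chi_i\one_{\{|\chi_i|>M\}}$. For $p=1,2$ the function $y^p\exp(-y^\alpha/\pc^\alpha)$ decreases on $[M,\infty)$, so
\begin{equation}\label{eta}
 \E|\eta_1|^p\le2M^p\exp(-M^\alpha/\pc^\alpha)\le M^p/n.
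\end{equation}
Also $\E\exp(|\eta_1|^\alpha/(2\pc^\alpha))\le1+2\exp(-M^\alpha/(2\pc^\alpha))\le1+2/n$. Separating even and odd indices by the Cauchy--Schwarz inequality and using one-dependence, we obtain
\[
 \E\exp\Big(\frac1{4\pc^\alpha}\sum_{i=1}^n|\eta_i|^\alpha\Big)\le(1+2/n)^{n/2}\le e.
\]
As $y\mapsto y^\alpha$ is subadditive, the third term of \eqref{eq:general} bounds $\P_x(\sum_{i\le n}|\eta_i|>t/8)$.

\paragraph{The bounded part.} Let $\xi_i=\chi_i-(\eta_i-\E\eta_1)$, $Y_i=X_{R_i}$ and $k'=\min(k,n)$. By \eqref{eta}, $|\xi_i|\le2M$ and $n|\E\eta_1|\le M\le t/8$. Thus, on the event $\{N\le k\}$,
\[
 |\chi_1+\dots+\chi_N|\le\frac t8+\sum_{i=1}^n|\eta_i|+\max_{j\le k'}|\xi_1+\dots+\xi_j|.
\]
It remains to estimate the probability that the maximum exceeds $t/2$.

By (S1) and (S2), $(Y,\xi)$ is a stationary Markov additive sequence in which $Y_0$ and $Y_1$ are independent. So \eqref{mix} holds with $v=0$, and the last term of \eqref{s} vanishes. The variable $W_1$ depends linearly on the sequence $\xi$. For $\chi$ its second moment is $\mu\sigma^2$, by \eqref{s} and (S4). For $\eta-\E\eta_1$ it is at most $3\E\eta_1^2\le3M^2/n$. The triangle inequality in $L^2$ now gives
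\[
 s^2\le\Big(\sqrt{\mu\sigma^2}+\sqrt{3M^2/n}\Big)^2\le\tfrac32\mu\sigma^2+9M^2/n.
\]
Furthermore, by (S4) and \eqref{eta},
\begin{equation}\label{small}
 \mu\sigma^2\le3\E\chi_1^2\le6M^2.
\end{equation}
Since $k'\le2L/\mu+1$ and $k'\le n$, it follows that $k's^2\le3L\sigma^2+18M^2$. Lemma~\ref{key} with $b=2M$ yields
\[
 \P_x\Big(\max_{j\le k'}|\xi_1+\dots+\xi_j|\ge\frac t2\Big)\le4\exp\left(-\frac{t^2}{24L\sigma^2+144M^2+48Mt}\right).
\]
As $144M^2\le3Mt$, this is at most the fourth term of \eqref{eq:general}. A union bound completes the proof.\qed

\subsection{Proof of Corollary \ref{cor}}

By Jensen's inequality, $1\le m\le\mu\le\pd\ln2$.

(i) Take $L=n+\pd t/(\mu M)$. Then $L\sigma^2\le n\sigma^2+6\pd Mt$ by \eqref{small}, and $L\mu/(8\pd^2)\ge t/(8\pd M)$. Substitute both bounds into \eqref{eq:general}.

(ii) Normalize $\|f\|_\infty=1$. We have $H\le\tau_0+m$, $|\chi_1|\le\tau_1-\tau_0$ and $m\le\mu\le D\ln2$. So we may take $\alpha=1$, $\pa=\pb=2D$ and $\pc=\pd=D$. Note also that $qD^2=mD^2/\mu\ge D$.

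The claim is trivial unless $10D\le t<n$. In that range $n'=m\lfloor n/m\rfloor$ is positive and $|S_n-S_{n'}|\le m\le t/10$. Apply Theorem~\ref{general} to $S_{n'}$, with threshold $9t/10$ and $L=n$. The five exponents in \eqref{eq:general} are, in absolute value, at least
\[
 \frac t{18D},\qquad\frac t{18D},\qquad\frac t{36D},\qquad\frac{t^2}{30n\sigma^2+114Dt\log n},\qquad\frac t{8qD^2}.
\]
Each of these is at least $t^2/(30n\sigma^2+114qD^2t\log n)$, and the prefactors add up to less than $10+2/q$.\qed

\end{document}
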